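\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem*{Main}{Main Theorem}
\newtheorem{Mainf}[Thm]{First Main Theorem}
\newtheorem{Mains}[Thm]{Second Main Theorem}
\newtheorem{Maint}[Thm]{Third Main Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Emp}[Thm]{}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P^{d-1}}
\newcommand{\af}{\mathbb A_F^f}
\newcommand{\afv}{\mathbb A_F^{f;v}}
\newcommand{\ii}{^{int}}
\newcommand{\an}{^{an}}
\newcommand{\tw}{^{tw}}
\newcommand{\el}{^{ell}}
\newcommand{\m}{^{\times}}
\newcommand{\bs}{\backslash}
\newcommand{\Dw}{\widetilde D}
\newcommand{\Eb}{\overline E}
\newcommand{\cG}{\mathcal G}
\newcommand{\g}{\mathfrak g}
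\newcommand{\sld}{\mathfrak{sl}_d}
\newcommand{\isom}{\overset{\sim}{\to}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[A short proof of $p$-adic uniformization]
{A short proof of the $p$-adic uniformization\\ of unitary Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Introduction}

A compact quotient of the complex unit ball by a congruence group has a canonical
model over a number field. At certain primes of that field the model is also a
quotient of a $p$-adic analytic domain. Cherednik \cite{Ch} discovered this for Shimura
curves, using Ihara's method of elliptic elements \cite{Ih}. Drinfel'd \cite{Dr} found a
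modular proof for curves over $\Q$, and constructed the coverings of the $p$-adic
half-space that account for level structure at $p$. His approach, which passes through
integral models and moduli of abelian varieties, was developed in \cite{RZ,BZ}; see
\cite{RW} for a recent account. (There is also a new preprint \cite{SW} on the subject,
whose text we have not seen.)

Varshavsky \cite{Va1} extended Cherednik's method to all dimensions and to automorphic
vector bundles. His proof uses Yau's theorem, the arithmeticity and the superrigidity
theorems of Margulis, and Kottwitz' results on Tamagawa measures. He then showed in
\cite{Va2} that the theorems of Yau and Kottwitz can be dispensed with, and gave the
method an axiomatic form in \cite{Va3}. There, arithmeticity still comes from Margulis'
theorem.

Here we prove all three parts of the Main Theorem of \cite{Va1} without the theorems of
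Yau, Margulis or Kottwitz. We also need no strong approximation, no description of the
components of Drinfel'd's coverings, and no integral models of Shimura varieties.

The setting is as follows. Let $K$ be a CM field with totally real subfield $F$, let
$v=w\bar w$ be a finite place of $F$ split in $K$, and fix an embedding $K\subset\C$,
inducing a place $\infty_1$ of $F$. Let $(D,\alpha)$ and $(D\ii,\alpha\ii)$ be central simple
$K$-algebras of dimension $d^2$, $d\ge2$, with involutions of the second kind over $F$.
Assume that:
\begin{itemize}
\item they are isomorphic at every place of $F$ other than $v$ and $\infty_1$;
\item $D\otimes_KK_w=\Mat_d(K_w)$, while $\Dw:=D\ii\otimes_KK_w$ has invariant $1/d$;
\item $\alpha$ is positive at all infinite places, while $\alpha\ii$ has signature
$(d-1,1)$ at $\infty_1$.
\end{itemize}
Let $G$ and $G\ii$ be the $F$-groups of unitary similitudes. Fix any isomorphism of the two
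algebras with involution over $\afv$. Recording at $v$ the $w$-component and the
similitude factor, we obtain
\[
G(\af)=\GL_d(K_w)\times E',\qquad E:=G\ii(\af)=\Dw\m\times E',
\]
where $E':=F_v\m\times G(\afv)$. Let $H$ and $H\ii$ be the base changes to $K_w$ of
$\mathbf R_{F/\Q}PG$ and $\mathbf R_{F/\Q}PG\ii$. The group $H$ acts on $\PP_{K_w}$ through the factor $\PGL_d$
belonging to $F\subset K_w$. Let $W$ be an $H$-equivariant vector bundle on $\PP_{K_w}$.

Let $\Sigma_n$ be the $n$-th Drinfel'd covering of the half-space $\Omega\subset\PP_{K_w}$, let
$W_n$ be the pull-back of $W\an$ to $\Sigma_n$, and let $T_n\subset\mathcal O_{\Dw}\m$ be the $n$-th
congruence subgroup. For $U=T_n\times S$, with $S\subset E'$ compact and open, let $X_U$ be the
Shimura variety of $G\ii$ of level $U$, let $P\ii_U$ be its standard principal $H\ii$-bundle, and
let $V\ii_U$ be the automorphic vector bundle attached to the twist $W\tw$. All three are
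taken with their canonical models over $K_w$ (see \ref{twist} and \ref{shim}).

\begin{Main}[Varshavsky]
For all $n\ge0$ and all $S$ there are isomorphisms of $K_w$-analytic spaces

a) $(X_U)\an\isom[\Sigma_n\times(S\bs E')]/G(F)$;

b) $(V\ii_U)\an\isom[W_n\times(S\bs E')]/G(F)$;

c) $(P\ii_U)\an\isom\bigl([\Sigma_n\times H\an\times(S\bs E')]/G(F)\bigr)\tw$.

\noindent They are compatible with change of level and with the action of $G\ii(\af)$.
\end{Main}

This is the form used in the body of \cite{Va1}. Since $E'=\GL_d(K_w)\bs G(\af)$, the
right side of a) can also be written as
$\GL_d(K_w)\bs[\Sigma_n\times(S\bs G(\af)/G(F))]$, and likewise for b) and c).

The proof runs as follows. The right sides of a) form a tower $Y$ of projective
varieties. Hecke operators lift to a group $\Delta$ acting on the universal covering $M$ of a
complex component of $Y$, and the stabilizers of points of $M$ can be read off
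$p$-adically. The flat bundle in c) gives a local isomorphism $M\to\PP(\C)$. No projective
line lifts to $M$, and this forces $M$ to be the ball. The main tool is then a short
lemma (\ref{rigid}): a Zariski dense representation of $\Delta$ in $\PGL_d$ is determined by the
values of $\Tr^d/\det$ on elliptic elements. We use it three times. It produces a central
simple $K$-algebra containing $\Delta$, it identifies this algebra at every finite place, and
it computes the monodromy of the flat bundle. Together with a trace inequality at the
remaining infinite places, it replaces both theorems of Margulis. Two special points
suffice for the descent to $K_w$.

Several ideas are borrowed. The group $\Delta$ and the comparison of elliptic elements are due to
Ihara and Cherednik, and in the present generality to \cite{Va1}. The function $\Tr^d/\det$,
the normalization of lifts by their traces, and the descent of the principal bundle by
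means of its connection also appear in \cite{Va1}. The idea of studying $M$ through its map to
projective space and the closure of $\Delta$ comes from \cite{Va2,Va3} and from Nori and
Raghunathan \cite{NR}. That stabilizers are full groups of rational points, which is what
lets us avoid volumes, is axiom g) of \cite{Va3}. Building an algebra from traces and
bounding their conjugates goes back to Vinberg \cite{Vi} and Takeuchi \cite{Ta}. The use of
special points with disjoint fields of definition follows Deligne \cite[\S5]{De}.
What we add is the argument with lines in \ref{SS:ball} and the direct determination of $\Delta$
in \ref{SS:rigid}--\ref{SS:sign}. No result of \cite{Va1,Va2,Va3} is used. We do not treat the
products of half-spaces considered in \cite{Va2}.

Section 1 states the results we quote and constructs the two towers. Section 2 proves a)
over $\C$, Section 3 descends it to $K_w$, and Section 4 proves b) and c).

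\medskip
\centerline{\bf Notation and conventions}

1) We identify $\C$ with $\C_p$ by a field isomorphism that is the identity on $K$.

2) On a central simple algebra, $\Tr$ and $\det$ are the reduced trace and norm. The
function $t:=\Tr^d/\det$ is invariant under scalars. Isomorphisms of algebras with
involution are linear over the center.

3) $E_0$ is the closure of the central subgroup $K\m$ in $E$, and $\Eb:=E/E_0$.

4) Points of $\PP$ are lines. $B\subset\PP(\C)$ is the ball of negative lines for
$|z_1|^2+\dots+|z_{d-1}|^2-|z_d|^2$, and $*$ is the adjoint involution of this form. The
connected group $\cG=\Aut(B)$ is the image of $U(d-1,1)$ in $\PGL_d(\C)$.

5) $\theta$ is the Artin map, sending uniformizers to arithmetic Frobenius elements.

6) A level $U=T_n\times S$ is {\em small} if the image of $S$ in $PG(F_u)$ is torsion-free for
some finite $u\ne v$. Every level has a small normal subgroup of finite index with the
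same $n$. Taking quotients by finite groups, we see that it is enough to prove the Main
Theorem for small levels. All levels below are small.

\section{Basic constructions}

\subsection{General results}
We use GAGA for coherent sheaves, finite coverings and morphisms of projective
varieties, both complex \cite{Se} and $p$-adic \cite[3.4]{Be}, and the following four facts.

\begin{Emp}\label{lattice}
The rational points of an anisotropic semisimple group over a number field are discrete
and cocompact in its adelic points \cite[Thm. 5.5]{PR}.
\end{Emp}

\begin{Emp}\label{MK}
A torsion-free cocompact lattice of $\PGL_d(K_w)$ acts freely and discontinuously on $\Omega$.
The quotient is a smooth, geometrically connected projective variety with ample
canonical bundle \cite{Mus,Ku}.
\end{Emp}

\begin{Emp}\label{Kob}
The automorphisms of a connected manifold that preserve a trivialization of its tangent
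bundle form a Lie transformation group, and each orbit map is a closed embedding
\cite[Ch. I, Thm. 3.2]{Kob}.
\end{Emp}

\begin{Emp}\label{Hasse}
Two central simple $K$-algebras with involutions of the second kind over $F$ are
isomorphic if they are isomorphic at every place of $F$. This is the Hasse principle for
adjoint unitary groups \cite[Thm. 6.22]{PR}.
\end{Emp}

\subsection{Drinfel'd's coverings}

\begin{Emp}\label{Dr}
We normalize the group actions of \cite{Dr} as in \cite{Va1}. The space $\Omega$ is the complement
in $\PP$ of the $K_w$-rational hyperplanes. The space $\Sigma_n$ is an \'etale Galois covering of
$\Sigma_0=\Omega\widehat\otimes\widehat K_w^{nr}$ with group $T_0/T_n$, where
$T_0=\mathcal O_{\Dw}\m$. The group $\GL_d(K_w)\times\Dw\m$ acts on the tower over $K_w$, and the diagonal
$K_w\m$ acts trivially. On $\Sigma_0$, an element $(g,b)$ acts by $g$ on $\Omega$ and by the
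$(\val\det g-\val\det b)$-th power of Frobenius on $\widehat K_w^{nr}$.

Let $\Sigma$ be the set of compatible systems of $\C_p$-points of the $\Sigma_n$ that induce an integral
power of Frobenius on $\widehat K_w^{nr}$. The projection $\Sigma\to\Omega(\C_p)$, $m\mapsto z(m)$, is
$\GL_d(K_w)$-equivariant, and $\Dw\m$ acts simply transitively on each fiber.
\end{Emp}

\begin{Emp}\label{stabz}
For $z\in\Omega(\C_p)$ put $\Lambda_z:=\{l\in\Mat_d(K_w)\mid lz\subset z\}$. The eigenvalue on $z$ is a
homomorphism $\Lambda_z\to\C_p$. It is injective, since $z$ lies in no proper rational subspace. So
$\Lambda_z$ is a field, which we regard in this way as a subfield of $\C_p$. Conversely, every eigenline
of a subfield of degree $d$ of $\Mat_d(K_w)$ lies in $\Omega$, because the smallest rational subspace
containing the line is stable under the field.

For $m\in\Sigma$ above $z$, the condition $(l,\epsilon_m(l))m=m$ defines a homomorphism
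$\epsilon_m:\Lambda_z\m\to\Dw\m$, which is the identity on $K_w\m$.
\end{Emp}

\begin{Emp}\label{CM}
Suppose that $[\Lambda_z:K_w]=d$. Drinfel'd's embedding of the one-dimensional tower of $\Lambda_z$
\cite[Prop. 3.1]{Dr} and the reciprocity law of Lubin and Tate \cite{LT} say the following.
{\em The map $\epsilon_m$ extends to an embedding of $K_w$-algebras $\Lambda_z\to\Dw$. If a continuous
automorphism $\sigma$ of $\C_p$ over $\Lambda_z$ induces $\theta(l)$ on $\Lambda_z^{ab}$, where $l\in\Lambda_z\m$, then
$\sigma m=\epsilon_m(l)^{-1}m$.}
\end{Emp}

\subsection{The $p$-adic tower}

\begin{Emp}\label{Y}
Let $G(F)$ act on $\Sigma_n\times E'$ by $(m,a)\gamma=(\gamma^{-1}m,a\gamma)$. The right side of a) is the
disjoint union of the spaces $\Gamma_a\bs\Sigma_n$, where $a\in S\bs E'/G(F)$ and
$\Gamma_a=G(F)\cap a^{-1}Sa$. The group $PG$ is compact at infinity, and the center of $G(\af)$ is
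compact modulo the closure of $K\m$. Hence, by \ref{lattice}, the union is finite, and the
image $\overline\Gamma_a$ of $\Gamma_a$ in $\PGL_d(K_w)$ is a cocompact lattice. It is torsion-free
because the level is small.

The group $Z_a:=\Gamma_a\cap K\m$ contains an element of non-zero valuation at $w$, namely a
power of $k/\bar k$, where $k$ generates a power of the prime $w$. So $Z_a\bs\Sigma_n$, formed by Galois
descent, is a finite \'etale covering of $\Omega$ with group $\Dw\m/T_nZ_a$. Therefore
$\Gamma_a\bs\Sigma_n$ is finite \'etale over $\overline\Gamma_a\bs\Omega$. By \ref{MK} and GAGA, the right side
of a) is $Y_U\an$ for a smooth projective $K_w$-scheme $Y_U$ with ample canonical bundle. The
transition maps are finite \'etale, $E$ acts on the tower over $K_w$, and
\[
Y_U(\C)=U\bs(\Sigma\times E')/G(F).
\]
Put $Y(\C):=\varprojlim Y_U(\C)$, and let $[m,a]\in Y(\C)$ be the image of $(m,a)\in\Sigma\times E'$.
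For $z\in\Omega(\C_p)$ put $\Gamma(z):=G(F)\cap\Lambda_z$.
\end{Emp}

\begin{Lem}\label{points}
a) Every point of $Y(\C)$ has the form $[m,a]$, and $Y_U(\C)=U\bs Y(\C)$.

b) $E_0$ acts trivially on $Y(\C)$. The map $\gamma\mapsto(\epsilon_m(\gamma),a\gamma a^{-1})$ is an isomorphism from
$\Gamma(z(m))/K\m$ onto the stabilizer of $[m,a]$ in $\Eb$.

c) The image in $Y_U(\C)$ of any $E$-orbit meets every connected component.
\end{Lem}

\begin{proof}
a) Given $y\in Y(\C)$, choose $[m,a]$ with the same image in $Y_U(\C)$. For $U'\subset U$, the
elements of $U$ that carry $[m,a]$ to $y$ at level $U'$ form a non-empty closed set. These sets
decrease with $U'$, so they have a common point by compactness.

b) Put $z=z(m)$. The stabilizer of the class of $(m,a)$ in $(\Sigma\times E')/G(F)$ is
$N=\{(\epsilon_m(\gamma),a\gamma a^{-1})\mid\gamma\in\Gamma(z)\}$, which contains $K\m$. The stabilizer of
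$[m,a]$ is $\bigcap_UUN$, the closure of $N$. Now $PG(F)$ is discrete in $PG(\af)$ and
$\Lambda_z\m/K_w\m$ is compact. Hence $N/K\m$ embeds discretely into $PG(\afv)$, and the closure of
$N$ is $NE_0$.

c) A component maps onto some $\overline\Gamma_{a'}\bs\Omega$. So it contains the image of a point
$[m',a']$ with $z(m')=z(m)$, and this point is in the $E$-orbit of $[m,a]$.
\end{proof}

\subsection{Principal bundles and twisting}

\begin{Emp}\label{twist}
The groups $H$ and $H\ii$ are the automorphism groups of the algebras with involution
$R:=D\otimes_\Q K_w$ and $R\ii:=D\ii\otimes_\Q K_w$. The scheme $Q$ of isomorphisms $R\isom R\ii$ is a
right $H$-torsor and a left $H\ii$-torsor. The twist of an $H$-space $Z$ is the $H\ii$-space
$Z\tw:=Q\times^HZ$. For example, $(\PP)\tw$ is the Severi--Brauer variety of $\Dw$.
\end{Emp}

\begin{Rem}
In \cite[4.1.1]{Va1} the twist is described by a cocycle in the single factor $\PGL_d$ of $H$.
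That is the twist by $Q$ if $F_v=\Q_p$. In general $F_v\otimes_{\Q_p}K_w$ has further factors, over
which $D\ii$ need not split. These must be twisted too if $H\ii$ is to act on $Z\tw$, as the
theorem requires.
\end{Rem}

\begin{Emp}\label{P}
Let $P_U\an:=[\Sigma_n\times H\an\times(S\bs E')]/G(F)$, where
$(m,h,a)\gamma=(\gamma^{-1}m,h\gamma,a\gamma)$. It is a left $H$-torsor over $Y_U\an$, with a flat connection
whose horizontal leaves are given by $h=\text{const}$. The map
\[
\rho:P_U\an\to(\PP)\an,\qquad \rho[m,h,a]=h\,z(m),
\]
is $H$-equivariant and $E$-invariant, and $d\rho$ is bijective on each horizontal subspace.

All of this is algebraic by GAGA. Indeed, an $H$-torsor is the same as a vector bundle of
algebras with involution locally isomorphic to $R$. A connection is a splitting of a
sequence of vector bundles, and $\rho$ is a section of the associated $\PP$-bundle. We thus
have an $E$-equivariant flat torsor $P=(P_U)$ on $Y$. The right side of b) is the
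analytification of $V_U:=H\bs\rho^*W$, as one sees by restricting to $h=1$.

For $\gamma\in\Gamma(z(m))$ the definition gives
\begin{equation}\label{fiber}
(\epsilon_m(\gamma),a\gamma a^{-1})\,[m,h,a]=[\gamma^{-1}m,h,a\gamma]=[m,h\gamma^{-1},a].
\end{equation}
In particular $K\m$ acts trivially on $P_U$, and hence so does $E_0\subset K\m U$.
\end{Emp}

\subsection{The Shimura tower}

\begin{Emp}\label{shim}
Identify $(D\ii,\alpha\ii)$ at $\infty_1$ with $(\Mat_d(\C),*)$. The Shimura datum is the conjugacy class
of the homomorphism that sends $z\in\C\m$ to $\diag(1,\dots,1,z/\bar z)^{-1}$ at $\infty_1$ and to $1$ at the
other infinite places. It does not depend on the identification, and it has a canonical
model over $K$. The weakly canonical model of \cite{Va1} is the base change $X$ of this model to $K_w$.

Let $G\ii(F)_+$ consist of the elements with totally positive similitude factor, and put
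$\Gamma\ii:=G\ii(F)_+/K\m$. By \ref{lattice}, $\Gamma\ii$ is discrete in $\cG\times\Eb$. We have
\[
X_U(\C)=U\bs(B\times\Eb)/\Gamma\ii,\qquad
P\ii_U(\C)=U\bs(B\times H\ii(\C)\times\Eb)/\Gamma\ii,
\]
with actions and connection as in \ref{P}. Define
$\rho\ii:P\ii_U\to(\PP)\tw$ by $[x,h,e]\mapsto hx$. On the canonical model of $P\ii$, the actions of $H\ii$ and $E$, the
connection and $\rho\ii$ are defined over $K_w$, and the canonical model of the automorphic
vector bundle is $V\ii_U=H\ii\bs(\rho\ii)^*W\tw$ \cite[Ch. III, \S\S3--5]{Mi1}.
\end{Emp}

\begin{Emp}\label{recip}
Let $L\subset D\ii$ be an $\alpha\ii$-stable maximal subfield with an eigenline $x\in B$. Embed $L$ and
$L_w:=L\otimes_KK_w\subset\Dw$ into $\C=\C_p$ by the eigenvalue on $x$. The reciprocity law defining the
canonical model \cite[\S12]{Mi2} says that, for a finite idele $b$ of $L$, the element $\theta(b)$ acts on
$[x,1]$ as $b^{-1}\alpha\ii(b)\in E$ does. Taking $b$ concentrated at $w$, we get the following.
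{\em If $\sigma\in\Aut(\C/L_w)$ induces $\theta(l)$ on $L_w^{ab}$, where $l\in L_w\m$, then $\sigma$ acts on $[x,1]$ as
$(l^{-1},1)\in\Dw\m\times E'$ does.}
\end{Emp}

\section{First Main Theorem}

\subsection{Statement and the group $\Delta$}

\begin{Mainf}\label{first}
There is an $E$-equivariant isomorphism of towers $f:Y_\C\isom X_\C$.
\end{Mainf}

\begin{Emp}\label{Delta}
Fix a level $U_0$, and let $M$ be the universal covering of a connected component of the
complex manifold $Y_{U_0}(\C)$. Lift the covering map compatibly to all deeper levels. We get a map
$\phi:M\to Y(\C)$, which at each level is a universal covering of a component. The same is true
of $e\phi$ for $e\in\Eb$. So if $e\phi(x')=\phi(x)$, there is a unique $g\in\Aut(M)$ with $gx'=x$ and
$\phi g=e\phi$. Put
\[
\Delta:=\{(g,e)\in\Aut(M)\times\Eb\mid\phi g=e\phi\}.
\]
For $\delta=(g,e)\in\Delta$ write $\delta x:=gx$ and $\delta_E:=e$. By what was just said and by Lemma
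\ref{points} a), c), the map $(x,e)\mapsto e\phi(x)$ is a bijection
\begin{equation}\label{unif}
(M\times\Eb)/\Delta\isom Y(\C),
\end{equation}
and $\delta\mapsto\delta_E$ identifies the stabilizer $\Delta_x$ of $x$ with the stabilizer of $\phi(x)$ in $\Eb$.

Choose a horizontal section $s$ of $\phi^*P$ on the simply connected manifold $M$. Two horizontal
sections differ by a constant, so there is a homomorphism $j:\Delta\to H(\C)$ with
\begin{equation}\label{holon}
s(\delta x)=j(\delta)\,\delta_E\,s(x).
\end{equation}
Let $r:\Delta\to\PGL_d(\C)$ be the composite of $j$ with the action of $H$ on $\PP$. By \ref{P}, the map
$\beta:=\rho\circ s:M\to\PP(\C)$ is a local isomorphism, and $\beta(\delta x)=r(\delta)\beta(x)$. Changing $s$
allows us to make any change of coordinates in $\PP(\C)$.
\end{Emp}

\subsection{Elliptic elements}

\begin{Prop}\label{ell}
Let $x\in M$. Write $s(x)=[m,h,a]$ and $z=z(m)$. Then $\beta(x)=hz$, and there is an isomorphism
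$\Gamma(z)/K\m\isom\Delta_x$, $\gamma\mapsto\delta$, such that
\[
\delta_E=(\epsilon_m(\gamma),a\gamma a^{-1}),\qquad j(\delta)=h\gamma h^{-1}.
\]
In particular, $\Delta$ acts faithfully on $M$.
\end{Prop}

\begin{proof}
The isomorphism comes from Lemma \ref{points} b), and the formula for $j(\delta)$ from
\eqref{fiber} and \eqref{holon}. The formula shows that $r$ is injective on $\Delta_x$. An element acting
trivially on $M$ lies in $\Delta_x\cap\ker r$, so it is trivial.
\end{proof}

\begin{Emp}\label{special}
Call $x$ {\em special} if some element of $r(\Delta_x)$, or equivalently some $\gamma\in\Gamma(z)$, has $d$ distinct
eigenvalues. Then $\Lambda_z=K_w[\gamma]$. Hence $L:=K[\gamma]=D\cap\Lambda_z$ is an $\alpha$-stable subfield of $D$ of
degree $d$ over $K$, with $L_w=\Lambda_z$ and
\[
\Gamma(z)=\{l\in L\mid l\alpha(l)\in F\m\}.
\]
As $\alpha$ is positive, $L$ is a CM field and $\alpha$ is its complex conjugation. The group
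$L^1:=\{l\in L\mid l\alpha(l)=1\}$ contains all the $l/\alpha(l)$, so it is dense in the product of the unit
circles in $L\otimes_\Q\R$.

The formulas of Proposition \ref{ell} extend to embeddings of $K$-algebras
\[
\kappa_\infty:L\to\Mat_d(\C),\qquad\kappa:L\to D\ii\otimes_F\af .
\]
Here $\kappa_\infty$ is conjugation by $h$. The map $\kappa$ is conjugation by $a$ away from $v$, it is $\epsilon_m$ at $w$ (see
\ref{CM}), and it is $\alpha\ii\epsilon_m\alpha$ at $\bar w$. Being embeddings of a field of degree $d$, both preserve $\Tr$ and $\det$. Moreover
$\kappa\alpha=\alpha\ii\kappa$. If $\delta\in\Delta_x$ corresponds to $\gamma\in\Gamma(z)$, then $r(\delta)$ is the class of
$\kappa_\infty(\gamma)$ and $\delta_E$ is the class of $\kappa(\gamma)$.
\end{Emp}

\begin{Lem}\label{exist}
Every extension of $K_w$ of degree $d$ is isomorphic to $L_w$ for some special point of $M$.
\end{Lem}

\begin{proof}
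Since $v$ splits, the elements of $D$ fixed by $\alpha$ are dense in $\Mat_d(K_w)$. By Krasner's lemma one
of them, $b$, generates a copy of the given field over $K_w$. Let $z\in\Omega(\C_p)$ be an eigenline of
$b$. The field $L=K[b]$ is $\alpha$-stable, so $L^1\subset\Gamma(z)$ has the density property above and
contains an element with distinct eigenvalues. By \eqref{unif}, the $E$-orbit of a point $[m,1]$
with $z(m)=z$ meets $\phi(M)$.
\end{proof}

\subsection{The universal covering}\label{SS:ball}

\begin{Lem}\label{irred}
The adjoint action of $r(\Delta)$ on $\sld(\C)$ is irreducible.
\end{Lem}

\begin{proof}
Let $\mathfrak n$ be an invariant complex subspace. By \eqref{unif} and \eqref{holon}, the formula
$\nu(e\,h\,s(x))=\Ad(h)\mathfrak n$ defines a map from $P_{U_0}(\C)$ to a Grassmannian of $\sld$. It is
$H$-equivariant and $E$-invariant, and $d\nu$ vanishes on horizontal vectors. It is a section of a
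Grassmann bundle over $Y_{U_0,\C}$, so it is algebraic, and we may view it $p$-adically.

The function $m\mapsto\nu[m,1,1]$ is analytic with zero differential on the finite covering
$Z_1\bs\Sigma_n$ of $\Omega$, taken over $\C_p$. So it is constant on each connected component. It depends only
on $z(m)$, by $\Dw\m$-invariance, and each component maps onto $\Omega$. Hence it has a constant
value $\mathfrak n'$. For $\gamma\in G(F)$ we get
\[
\Ad(\gamma)\mathfrak n'=\nu[m,\gamma,1]=\nu[\gamma m,1,\gamma^{-1}]=\mathfrak n'.
\]
As $G(F)$ is Zariski dense in $G$, the subspace $\mathfrak n'$ is $0$ or $\sld$. Finally,
$\dim\mathfrak n=\dim\mathfrak n'$.
\end{proof}

\begin{Prop}\label{ball}
In suitable coordinates, $\beta$ is an isomorphism of $M$ onto $B$, and $r$ is an isomorphism of $\Delta$
onto a dense subgroup of $\cG$.
\end{Prop}

\begin{proof}
Fix a special point $x_0$, with field $L$. Choose coordinates in which $\kappa_\infty(L)$ is diagonal and
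its eigenline $o:=\beta(x_0)$ is $(0:\dots:0:1)$.

{\bf Step 1.} Let $\mathcal J\supset\Delta$ be the group of all $g\in\Aut(M)$ such that $\beta g=r(g)\beta$ for some
$r(g)\in\PGL_d(\C)$. The manifold
\[
\mathcal F:=\{(x,b)\in M\times\PGL_d(\C)\mid\beta(x)=bo\}
\]
is connected and \'etale over $\PGL_d(\C)$, so the left invariant vector fields trivialize its
tangent bundle. An automorphism preserving these fields covers a left translation. It also
commutes with the right action of the connected stabilizer of $o$, so it descends to $M$. Thus
the group of such automorphisms is $\mathcal J$. By \ref{Kob}, $\mathcal J$ is a Lie group and
$g\mapsto(gx_0,r(g))$ is a closed embedding into $\mathcal F$. Consequently $r$ is an immersion, and its
restriction to the stabilizer of $x_0$ is a closed embedding.

{\bf Step 2.} Let $N$ be the identity component of the closure of $\Delta$ in $\mathcal J$, and let
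$\g\subset\sld(\C)$ be its real Lie algebra. The image of $L^1$ is dense in the compact diagonal torus
of $\PGL_d(\C)$. So by Step 1, $\g$ contains the Lie algebra of this torus. The complex subspaces
$\g\cap i\g$ and $\g+i\g$ are $r(\Delta)$-invariant. By Lemma \ref{irred}, $\g$ is either $\sld(\C)$ or a real
form of it. In the second case the conjugations defined by $\g$ and by $\mathfrak{su}(d)$ agree on
diagonal matrices, so they differ by $\Ad$ of a diagonal matrix. This means that
$\g=\mathfrak{su}(\eta)$ for a non-degenerate diagonal hermitian form $\eta$.

{\bf Step 3.} Suppose that $\beta(x)$ lies in an open orbit $O$ of $r(N)$. Then $Nx$ is open in $M$, and
$\beta:Nx\to O$ is a covering, being an equivariant local isomorphism of homogeneous spaces. We
claim that $O$ contains no projective line. Indeed, a line is simply connected, so it would lift to
$M$. The canonical bundle of $M$ is $\beta^*\mathcal O(-d)$. We would thus get a map
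$\mathbb P^1(\C)\to Y_{U_0}(\C)$ along which the ample canonical bundle has degree $-d$, which is impossible.

This excludes $\g=\sld(\C)$. Choose the sign of $\eta$ so that $\eta(o)<0$. The open orbit $\{\eta<0\}$
contains no line, so $\eta$ has signature $(d-1,1)$. After rescaling the coordinates, this orbit is
$B$ and $r(N)=\cG$. Since $B$ is simply connected, $\beta:Nx_0\to B$ is an isomorphism.

{\bf Step 4.} We show that $Nx_0=M$. If $d\ge3$, the open orbit $\{\eta>0\}$ contains lines. So the open
set $\beta(M)$ misses it, and therefore lies in $B$. Then all $N$-orbits in the connected manifold $M$
are open, and there is only one. If $d=2$, then $M$ is the universal covering of a curve of genus
at least $2$, hence a disc. Its automorphism group is connected of dimension $3=\dim N$, so
$N$ is transitive again.

Finally, $r$ is injective by Proposition \ref{ell}. The group $r(\Delta)$ preserves $B$, and its closure
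contains $r(N)=\cG$.
\end{proof}

From now on we identify $M$ with $B$ and $\Delta$ with $r(\Delta)$, and give $\Delta$ the topology induced
from $\cG$.

\subsection{Rigidity}\label{SS:rigid}

\begin{Lem}\label{open}
Let $\Theta$ be a dense subgroup of $\cG$, and let $O\subset\Theta$ be non-empty and open.

a) $O$ generates $\Theta$.

b) For any homomorphism $\pi$ from $\Theta$ to the points of a linear algebraic group over a field,
continuous or not, $\pi(O)$ and $\pi(\Theta)$ have the same Zariski closure.
\end{Lem}

\begin{proof}
a) The subgroup generated by $O$ is open, hence closed, in $\Theta$. Its closure in the connected group
$\cG$ has an interior point, so it is all of $\cG$.

b) After a translation we may assume that $1\in O$. Shrinking $O$, we may assume by noetherianity
that $\pi(O')$ has the same Zariski closure $Z$ for all neighbourhoods $O'\subset O$ of $1$. Given
$\delta\in O$, choose $O'$ with $\delta O'\subset O$. Then $\pi(\delta)Z\subset Z$, and equality holds by noetherianity.
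By a), $\pi(\Theta)Z=Z$. As $1\in Z$, we get $\pi(\Theta)\subset Z$.
\end{proof}

\begin{Lem}\label{rigid}
Let $A_1,A_2$ be central simple algebras of dimension $d^2$ over a field $k$ of characteristic zero,
and let $\pi_i:\Delta\to A_i\m/k\m$ be homomorphisms. Suppose that $\pi_1$ has Zariski dense image, and
that $t\circ\pi_1=t\circ\pi_2$ on a non-empty open subset of $\Delta$. Then there is a unique isomorphism
of $k$-algebras $A_1\isom A_2$ carrying $\pi_1$ to $\pi_2$.
\end{Lem}

\begin{proof}
Uniqueness holds because $\pi_1(\Delta)$ has trivial centralizer. By uniqueness and Galois descent, we
may assume that $k$ is algebraically closed and $A_i=\Mat_d(k)$.

We argue as in Goursat's lemma. Let $Z\subset\PGL_d\times\PGL_d$ be the Zariski closure of
$(\pi_1,\pi_2)(\Delta)$. Its first projection is onto, and $t(g_1)=t(g_2)$ for all $(g_1,g_2)\in Z$ by Lemma
\ref{open} b). Hence $\{g\mid(g,1)\in Z\}$ is a normal subgroup of the simple group $\PGL_d(k)$ on
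which $t$ is constant, so it is trivial. The second projection is therefore injective, and it is
an isomorphism by dimension. Thus $Z$ is the graph of a surjective endomorphism of $\PGL_d$, that
is, of an automorphism, and this automorphism preserves $t$. Outer automorphisms exist only for
$d\ge3$. They transform $t(g)$ into $t(g^{-1})$, which is then a different function, as
$g=\diag(x,1,\dots,1)$ shows. So the automorphism is inner.
\end{proof}

\subsection{Construction of the algebra}

\begin{Emp}\label{hat}
Let $\cG\el$ be the set of elements of $\cG$ that have a fixed point in $B$, distinct eigenvalues and
non-zero trace. It is non-empty, and it is open because a simple eigenline varies
continuously. Put $\Delta\el:=\Delta\cap\cG\el$. For $\delta\in\Delta\el$ let $\hat\delta\in\Mat_d(\C)$ be the lift
of trace $1$.

The fixed point $x$ of $\delta$ is special. In the notation of \ref{special}, $\delta$ comes from some
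$\gamma\in\Gamma(z)$ with $\Tr\gamma\ne0$. Dividing by $\Tr\gamma\in K\m$, we may assume that $\Tr\gamma=1$. Then
\begin{equation}\label{lift}
L=K[\gamma],\qquad\hat\delta=\kappa_\infty(\gamma),\qquad
\hat\delta^{\,*}=\kappa_\infty(\alpha(\gamma)),\qquad\delta_E=\kappa(\gamma)E_0.
\end{equation}
The third equality holds because both sides are lifts of $\delta^{-1}$ of trace $1$. In particular,
$t(\delta)=t(\delta_E)=t(\gamma)\in K$. Conversely, every special point is fixed by an element of $\Delta\el$, by
the density of $L^1$.
\end{Emp}

\begin{Prop}\label{algebra}
Let $A\subset\Mat_d(\C)$ be the $K$-span of the $\hat\delta$, $\delta\in\Delta\el$.

a) $A$ is a $*$-stable $K$-algebra, $A\otimes_K\C=\Mat_d(\C)$, and $\Delta\subset A\m/K\m$.

b) There is an isomorphism $\psi:(A,*)\otimes_F\af\isom(D\ii,\alpha\ii)\otimes_F\af$ such that
$\psi\circ\kappa_\infty=\kappa$ at every special point.
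\end{Prop}

\begin{proof}
a) The group $\Delta$ is Zariski dense in $\PGL_d(\C)$, as $\cG$ is. By Lemma \ref{open} b), there are
$\delta_i\in\Delta\el$ such that the $\hat\delta_i$ form a basis of $\Mat_d(\C)$.

For $\sigma\in\Aut(\C/K)$, apply Lemma \ref{rigid} to the homomorphisms $\delta\mapsto\sigma(\delta)$ and $\delta\mapsto\delta$.
Composing the resulting isomorphism with $\sigma$, we get a $\sigma$-linear ring automorphism $\tilde\sigma$ of
$\Mat_d(\C)$ that preserves the line $\C\hat\delta$ for each $\delta\in\Delta\el$. Since
$\Tr\circ\,\tilde\sigma=\sigma\circ\Tr$, it fixes $\hat\delta$. Hence $\tilde\sigma$ acts by $\sigma$ on the coordinates in the basis
$(\hat\delta_i)$. The ring of elements fixed by all the $\tilde\sigma$ is therefore $\bigoplus_iK\hat\delta_i$. It contains
every $\hat\delta$, so it equals $A$. It is $*$-stable by \eqref{lift}, and $\Delta\subset A\m/K\m$ by Lemma
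\ref{open} a).

b) Let $u$ be a finite place of $K$. Apply Lemma \ref{rigid} over $K_u$ to the inclusion of $\Delta$ in
$(A\otimes_KK_u)\m/K_u\m$ and to the $u$-component of $\delta\mapsto\delta_E$. We get an isomorphism
$\psi_u:A\otimes_KK_u\isom D\ii\otimes_KK_u$. In the notation of \eqref{lift}, $\psi_u(\hat\delta)$ and $\kappa(\gamma)_u$ are
proportional and have trace $1$, so they are equal. Thus $\psi:=(\psi_u)_u$ satisfies
$\psi\circ\kappa_\infty=\kappa$, and by \eqref{lift} it respects the involutions.

In particular, the $\psi(\hat\delta_i)$ are adelic. Their Gram matrix for the trace form is that of the
$\hat\delta_i$, which is invertible over $K$. So they form a basis of $D\ii\otimes_F\af$ over $\mathbb A_K^f$, and $\psi$ is an
isomorphism of adelic algebras.
\end{proof}

It follows that for each special point $x$ the field $L_x:=\kappa_\infty(L)$ is a maximal subfield of $A$, on
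which $*$ is the complex conjugation, and that
\begin{equation}\label{full}
\Delta_x=\{l\in L_x\mid ll^*\in F\m\}/K\m.
\end{equation}

\subsection{Determination of the signatures}\label{SS:sign}

\begin{Prop}\label{sign}
The involution $*$ of $A$ is positive at every infinite place of $F$ other than $\infty_1$.
\end{Prop}

\begin{proof}
Let $\tau:K\to\C$ lie over such a place. We first note that
\begin{equation}\label{bound}
|\tau(\Tr b)|\le d\quad\text{if $b\in A$, $bb^*=1$, and the class of $b$ lies in $\Delta\el$.}
\end{equation}
Indeed, such a $b$ lies in the CM field attached to its fixed point, so all its conjugates have
absolute value $1$.

Fix a special point $x$. Identify $A\otimes_{K,\tau}\C$ with $\Mat_d(\C)$ so that $L_x$ is diagonal, and write
$b_\tau$ for the image of $b\in A$. The diagonal idempotents are fixed by $*$. So after rescaling the
basis the involution is $b\mapsto J\,{}^t\bar b\,J$, with $J=\diag(\pm1,\dots,\pm1)$. We must show that $J$ is
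scalar.

By the density of $L_x^1$ in the product of circles, there are sequences $l_k,l'_k\in L_x^1$ with the
following behaviour. At $\tau$ both tend to $J$. At $\infty_1$ the first tends to a lift of an element of
$\cG\el$, and the second tends to $1$. Take any $\delta\in\Delta\el$, and put
\[
a:=\hat\delta,\qquad b_k:=l_k\,a\,l'_k\,a^{-1}.
\]
By \eqref{lift}, $aa^*$ is a totally positive element of $F$; let $\lambda>0$ be its image under $\tau$. Then
$b_kb_k^*=1$. The class of $b_k$ lies in $\Delta$ by \eqref{full}, and it lies in $\Delta\el$ for large $k$. At $\tau$,
since $a_\tau^{-1}=\lambda^{-1}J\,{}^t\bar a_\tau J$, the $b_k$ tend to
\[
c:=Ja_\tau Ja_\tau^{-1}=\lambda^{-1}\,J\,a_\tau\,{}^t\bar a_\tau\,J.
\]
The first expression shows that $\det c=1$, and the second that $c$ is a positive definite hermitian
matrix. By \eqref{bound}, $\Tr c\le d$. The inequality of arithmetic and geometric means now forces
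$c=1$. So $J$ commutes with $a_\tau$. These elements span $\Mat_d(\C)$, hence $J$ is scalar.
\end{proof}

\subsection{End of the proof}

\begin{Emp}\label{normal}
By Propositions \ref{algebra} and \ref{sign}, $(A,*)$ and $(D\ii,\alpha\ii)$ are isomorphic at all places. By
\ref{Hasse} we may identify them. In \ref{shim} we use the identification at $\infty_1$ given by
$A\subset\Mat_d(\C)$.

Now $\psi$ is an automorphism of $(D\ii,\alpha\ii)\otimes_F\af$. By the Skolem--Noether theorem it is
conjugation by an adelic unit $e$ (at almost all places $\psi$ preserves a maximal order, and is
conjugation by a unit of that order). As $\psi$ respects the involution, $e\in E$. Replace $\phi$ and $s$ by
$e^{-1}\phi$ and $e^{-1}s$. This leaves $\beta$ and $j$ unchanged and conjugates each $\delta_E$ by $e^{-1}$, so it makes
$\psi$ the identity. Then $\kappa_\infty=\kappa$ is an embedding of $L$ into $D\ii$ at every special point. By
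\eqref{lift}, each $\delta\in\Delta\el$, viewed in $\cG\times\Eb$, is the image of $\hat\delta\in G\ii(F)_+$. By Lemma
\ref{open} a),
\[
\Delta\subset\Gamma\ii\subset\cG\times\Eb .
\]
\end{Emp}

\begin{Prop}\label{equal}
We have $\Delta=\Gamma\ii$.
\end{Prop}

\begin{proof}
Since $Y_{U_0}(\C)$ is compact, \eqref{unif} shows that $\Delta$ is cocompact in $\cG\times\Eb$. So it has finite
index in the discrete group $\Gamma\ii$. Choose $k\ge1$ such that $g^k\in\Delta$ for all $g\in\Gamma\ii$.

Suppose that $g^k\in\Delta\el$. Let $x$ be its fixed point, and let $b\in G\ii(F)_+$ represent $g$. Then
$b^k$ generates the maximal subfield $L_x$, and $b$ commutes with it. Hence $b\in L_x$, and $g\in\Delta$ by
\eqref{full}. Such elements $g$ form a non-empty open subset of $\Gamma\ii$, viewed as a dense subgroup
of $\cG$. They generate $\Gamma\ii$ by Lemma \ref{open} a).
\end{proof}

By \eqref{unif}, the rule $e\phi(x)\mapsto[x,e]$ now defines biholomorphic maps
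$f_U:Y_U(\C)\to X_U(\C)$, compatible with change of level and with $E$. They are algebraic by GAGA.
This proves Theorem \ref{first}.

\section{Uniformization over $K_w$}

\subsection{Descent by special points}

\begin{Mains}\label{second}
The isomorphism $f$ is defined over $K_w$.
\end{Mains}

\begin{proof}
Let $x\in B$ be special, with field $L$, and let $y=\phi(x)=[m,a]$, so that $f(y)=[x,1]$. By
\ref{normal}, the embedding $\kappa_\infty=\kappa:L\to D\ii$ induces $\epsilon_m$ at $w$. The eigenvalue of $\kappa_\infty(l)$ on
$x=hz(m)$ is the eigenvalue of $l$ on $z(m)$. So \ref{CM} and \ref{recip} refer to the same embeddings
of $L_w$ into $\Dw$ and into $\C$.

Let $\sigma\in\Aut(\C/L_w)$ induce $\theta(l)$ on $L_w^{ab}$ for some $l\in L_w\m$. At each level the point $y$ is
algebraic over $K_w$, since $z(m)$ is. So $\sigma$ acts on it as a continuous automorphism does, and
\ref{CM} applies. We obtain
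\[
f(\sigma y)=f(\epsilon_m(l)^{-1}y)=\epsilon_m(l)^{-1}f(y)=\sigma f(y).
\]
The action of $E$ is defined over $K_w$ on both towers. Hence $f$ and its conjugate $\sigma(f)$ agree on the
$E$-orbit of $y$. This orbit is dense at each level, because $\Delta x$ is dense in $B$. Thus $\sigma(f)=f$.

The automorphisms $\sigma$ just considered are those that restrict to an element of the Weil group of
$L_w$, so their fixed field is $L_w$. Therefore the field of definition over $K_w$ of the graph of $f_U$ is
contained in $L_w$. By Lemma \ref{exist} we may take $L_w$ unramified, and we may also take it totally
ramified. Two such fields intersect in $K_w$.
\end{proof}

This proves part a) of the Main Theorem.

\section{Uniformization of automorphic vector bundles}

\subsection{The standard principal bundle}

\begin{Maint}\label{third}
The isomorphism $f^{-1}$ lifts to an $E$-equivariant isomorphism of $H\ii$-torsors
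$f_P:P\ii\isom P\tw$ over $K_w$. It preserves the connections and satisfies $\rho\tw\circ f_P=\rho\ii$.
\end{Maint}

\begin{proof}
{\bf Step 1.} The group $\Delta=\Gamma\ii$ acts on
\[
R_\C=\prod_{\tau:K\to\C}D\otimes_{K,\tau}\C\qquad\text{and}\qquad
R\ii_\C=\prod_{\tau:K\to\C}D\ii\otimes_{K,\tau}\C ,
\]
on the first through $j$ and on the second by conjugation. Let $j_\tau$ and $i_\tau$ be the resulting
homomorphisms to the projective groups of the factors. Each $i_\tau$ has Zariski dense image, since
$\Delta$ is Zariski dense in the $K$-group $\PGL_1(D\ii)$. For $\delta\in\Delta\el$, Proposition \ref{ell} and
\eqref{lift} give
\[
t(j_\tau(\delta))=\tau(t(\gamma))=t(i_\tau(\delta)).
\]
By Lemma \ref{rigid} there is a unique $\Delta$-equivariant isomorphism of $K\otimes_\Q\C$-algebras
$q:R_\C\isom R\ii_\C$. The map $\alpha\ii q\alpha$ is another one, so it equals $q$. Hence $q\in Q(\C)$. If $\tau$ is the
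given embedding of $K$, both factors have been identified with $\Mat_d(\C)$, and $j_\tau=r=i_\tau$. So $q$ is
the identity on this factor.

{\bf Step 2.} On complex points put
\[
f_P[x,h,e]:=e\cdot[hq,s(x)]\in Q\times^HP .
\]
This is well defined, by \eqref{holon} and the relation $\delta q=qj(\delta)$. It is holomorphic, horizontal and
equivariant for $H\ii$ and $E$, and it covers $f^{-1}$. It is algebraic by GAGA, as in \ref{P}. Since
$\rho(s(x))=x$, the last remark of Step 1 gives $\rho\tw f_P[x,h,e]=hx=\rho\ii[x,h,e]$.

{\bf Step 3.} Let $\sigma\in\Aut(\C/K_w)$. By Theorem \ref{second}, $f_P^{-1}\circ\sigma(f_P)$ is a horizontal
$E$-equivariant automorphism of the torsor $P\ii_\C$ over $X_\C$. On $B\times H\ii(\C)$ it is right
multiplication by a constant that commutes with $\Gamma\ii$. By the uniqueness in Step 1 this constant
is $1$. So $\sigma(f_P)=f_P$ for all $\sigma$, and $f_P$ is defined over $K_w$.
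\end{proof}

This proves part c) of the Main Theorem.

\subsection{Vector bundles}
Twisting commutes with pull-back and does not change the quotient by the structure group. So
$f_P$ induces isomorphisms over $K_w$
\[
V\ii_U=H\ii\bs(\rho\ii)^*W\tw\isom H\ii\bs(\rho^*W)\tw=H\bs\rho^*W=V_U,
\]
compatible with change of level and with $E$. By \ref{P} this is part b), and the proof of the Main
Theorem is complete.

\end{document}
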